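\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\begin{document}
\title{Optimal detection of stochastic resonance in an excitable discharge with a drifting lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic resonance (SR) is studied theoretically for an excitable discharge whose response lags behind the applied pulses by a randomly drifting amount. For a Poisson model of the spike train, the best error exponent of any measure of SR is determined up to absolute constants for all parameter values. When the signal is weak and the drift limits its detection, the exponent is found with its exact constant, and the same value is attained by a test that is valid for every spontaneous firing rate. In this regime it exceeds the exponent of the absolute mean difference (AMD) by an unbounded factor. The optimum noise level is also derived. It follows different laws according as the pulse removes less or more than half of the barrier.
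\end{abstract}

\section{Introduction}
\label{sec:intro}
In stochastic resonance (SR), a signal too weak to excite a nonlinear system becomes detectable when noise is added, and detection is best at an intermediate noise level~\cite{benzi,gammaitoni}. In 1994, Wiesenfeld \emph{et al.}~\cite{wiesenfeld} described SR in excitable systems by a random train of spikes, fired at a Kramers rate which the signal modulates. Detection probabilities and information distances were later used to quantify the effect~\cite{galdi,robinson}.

Nurujjaman, Sekar Iyengar and Parmananda~\cite{source,pre} observed SR in a glow discharge plasma held near a homoclinic bifurcation and driven by short square pulses. The lag between pulse and response drifted during their records, and the cross-correlation showed no resonance. They therefore introduced the absolute mean difference
\begin{equation}
\mathrm{AMD}=\left|\langle t_p/\delta-1\rangle\right|,
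\label{eq:amd}
\end{equation}
where $t_p$ is the inter-peak interval of the output and $\delta$ is the pulse period, and identified the optimum noise with its minimum. The AMD is insensitive to the lag. However, the sum in~(\ref{eq:amd}) telescopes, so that it measures only the firing rate. This leaves open how well the signal can be detected under a drifting lag, and at what noise level.

The related problem of detecting a random walk in Gaussian noise has been studied by Agaskar and Lu~\cite{agaskar}. They bounded the error exponent from above by its value for a known path, and from below by an expression which vanishes under a threshold signal strength. The likelihood ratio of this problem is the partition function of a directed polymer~\cite{kim}, and Gerbino \emph{et al.}~\cite{gerbino} recently used this to compute the uncertainty in the position of a particle known to be present. These works do not give matching bounds on the detection error for weak signals.

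Here we obtain such bounds for spike trains, for every strength of signal, noise and drift, and the exact constant in the drift-limited regime. The model and the optimal measure are described in Sections~\ref{sec:model} and~\ref{sec:auto}, the results in Section~\ref{sec:sr}, and the comparison with the AMD in Section~\ref{sec:disc}. Proofs are given in the appendices. No experiment or simulation is reported.

\section{Model setup}
\label{sec:model}
Time is measured in units of $\delta$. The record consists of $N$ periods, and $X_n$ is the set of phases of the spikes in the $n$th period. Phases lie on a circle of length 1. Two situations are to be distinguished.
\begin{enumerate}
\item[$H_0$:] \emph{Pulses absent.} The $X_n$ are independent Poisson processes, with on average $\lambda$ spontaneous spikes per period.
\item[$H_1$:] \emph{Pulses present.} In addition, each pulse evokes one spike with probability $p$. This spike is added to $X_n$ at the phase $\theta_n+w\zeta_n$ (mod 1). The lag drifts according to $\theta_n=\theta_{n-1}+\sigma\zeta'_n$, with $\theta_0$ uniform on the circle.
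\end{enumerate}
The $\zeta_n,\zeta'_n$ are standard Gaussian variables, and all the random ingredients are independent. Thus $w$ is the jitter of a single response and $\sigma$ is the drift of the lag per period. Throughout,
\[
\lambda>0,\qquad 0<p<1,\qquad 0<w,\sigma\le1,\qquad \beta^2=p^2/\lambda .
\]
We write $g_v$ for the centred Gaussian density of variance $v$ wrapped on the circle. It satisfies
\begin{equation}
g_v(x)\le g_v(0)\le 1+(2\pi v)^{-1/2}.
\label{eq:g}
\end{equation}
The notation $a\sim b$ means $a/b\to1$, $a\ll b$ means $a/b\to0$, and $a\asymp b$ means that $a/b$ is bounded above and below by positive constants.

\section{Autonomous dynamics and the likelihood ratio}
\label{sec:auto}
The autonomous train $H_0$ serves as the reference, and $\E$ denotes an average over it. Adding a point with density $f$ to a Poisson process of intensity $\lambda$ multiplies its law by $\sum_{x\in X}f(x)/\lambda$. The likelihood ratio of $H_1$ to $H_0$ is therefore
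\begin{equation}
Z_N=\Big\langle\prod_{n=1}^N a_n(\theta_n)\Big\rangle_\theta,\qquad
a_n(\theta)=1-p+\frac p\lambda\sum_{x\in X_n}g_{w^2}(x-\theta),
\label{eq:Z}
\end{equation}
where $\langle\cdot\rangle_\theta$ averages over the lag path. As for any hidden Markov model~\cite{ting}, it is computed in one pass through the data:
\begin{enumerate}
\item Start with the function $\phi_0=1$ on the circle.
\item In each period, convolve and multiply: $\phi_n=a_n\,(g_{\sigma^2}*\phi_{n-1})$.
\item Take $Z_N=\int\phi_N$, and declare the signal present if $Z_N>1$.
\end{enumerate}
Like the AMD, $Z_N$ does not require the lag to be known, and a common shift of all phases leaves it unchanged.

This test minimizes the sum of the probabilities of false alarm and of missed detection, and the minimum is $e_N=\E\min(1,Z_N)$. In~\ref{app:exist} we show that the following limits exist and satisfy the stated identity:
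\begin{equation}
\psi(s)=\lim_{N\to\infty}\frac1N\ln\E Z_N^s,\qquad
\C=-\lim_{N\to\infty}\frac1N\ln e_N=-\min_{0\le s\le1}\psi(s).
\label{eq:C}
\end{equation}
No measure of SR, whether based on correlations, spectra or intervals, can make its error decay at a rate greater than $\C$. We take $\C$, as a function of the noise, to be the resonance curve.

\section{Stochastic resonance}
\label{sec:sr}
The first result gives $\C$ over the whole parameter range.

\begin{theorem}
\label{th:all}
Let
\[
Q=\min\Big\{\frac{\beta^2}{w},\ \beta^2+\frac{\beta^4}{\sigma^2}\Big\},\qquad
J=\min\{-\ln(1-p),\ \ln(1+Q)\}.
\]
There is an absolute constant $c>0$ such that $cJ\le\C\le24J$ for all $\lambda,p,w,\sigma$.
\end{theorem}

Each term has a physical meaning. Detection is limited by the scarcity of evoked spikes through $-\ln(1-p)$, and by the jitter through $\beta^2/w$. The term $\beta^2$ comes from the increase in the firing rate. The term $\beta^4/\sigma^2$ comes from the timing information that survives the drift. Its size can be understood as follows. In $T$ periods the lag stays in an arc of length about $\sigma\sqrt T$, which receives $pT$ evoked spikes and $\lambda\sigma T^{3/2}$ spontaneous ones. The former exceed the fluctuations of the latter when $T$ is larger than $n_*$, by which time the lag has moved a distance $\ell$, where
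\[
n_*=\sigma^2/\beta^4,\qquad \ell=\sigma\sqrt{n_*}=\sigma^2/\beta^2 .
\]

The drift term controls $J$ when $\beta^2\ll\beta^4/\sigma^2\ll\min(p,\beta^2/w)$, i.e., when
\begin{equation}
\ell\to0,\qquad pn_*\to\infty,\qquad w/\ell\to0 .
\label{eq:regime}
\end{equation}
An example is $p\to0$ at fixed $\lambda$, with $\sigma=p^{5/4}$ and $w\le p$. In this regime the constant can be found.

\begin{theorem}
\label{th:exact}
Consider any sequence of parameters satisfying~(\ref{eq:regime}).

(a) For each $s\in(0,1)$, $n_*\psi(s)\to(s^3-s)/24$. Moreover,
\begin{equation}
\C\sim\frac{1}{36\sqrt3}\,\frac{p^4}{\lambda^2\sigma^2}.
\label{eq:exact}
\end{equation}

(b) There is a test whose error has the exponent~(\ref{eq:exact}) even when its false alarm probability is replaced by the supremum over Poisson trains of all rates $\lambda'>0$.
\end{theorem}

Part (b) includes $\lambda'=\lambda+p$, for which the two trains have the same firing rate. It shows that a change of the spontaneous rate need not be mistaken for a response, and that this protection costs nothing to leading order.

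To locate the resonance we use Kramers rates, as in~\cite{wiesenfeld}. Let $D$ be the noise intensity, $U$ the barrier and $A$ the number of attempts per period. Each pulse lowers the barrier by $\Delta\in(0,U)$ for a fraction $d$ of the period ($d=0.01$ in~\cite{source}). We take $w\le d$ and
\begin{equation}
\lambda=Ae^{-U/D},\qquad p=1-\exp\big[-\lambda d\,(e^{\Delta/D}-1)\big].
\label{eq:kramers}
\end{equation}
Since $p\to0$ both as $D\to0$ and as $D\to\infty$, Theorem~\ref{th:all} shows that $\C(D)$ is positive and vanishes at both ends. Thus SR occurs for every pulse height and every drift. For short pulses the position of the peak is as follows.

\begin{theorem}
\label{th:opt}
Fix $A,U,\Delta$, and let $d\to0$ with $d^3\ll\sigma^2\ll d^2$. Let $D_{\rm opt}$ be any noise intensity at which $\C$ is within a factor $1-o(1)$ of its supremum.

(a) If $\Delta<U/2$, then
\[
D_{\rm opt}\to\frac{\Delta}{\ln[U/(U-2\Delta)]}.
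\]

(b) If $\Delta>U/2$, then
\[
\frac1{D_{\rm opt}}=\frac{\ln(\sigma^2/d^3)}{3\Delta-U}+O(1).
\]
\end{theorem}

For low pulses the drift affects the height of the peak but not its limiting position, and (a) reduces to the familiar value $U/2$ as $\Delta\to0$. For high pulses the drift sets the position, and a faster drift moves the resonance to weaker noise.

\section{Discussion}
\label{sec:disc}
The optimal measure can now be compared with the AMD. Let $\C_{\rm AMD}$ be the upper limit of $-N^{-1}\ln(\text{error})$ for the best test that uses only the value of the AMD.

\begin{proposition}
\label{pr:amd}
Under $H_1$, $\mathrm{AMD}\to|(\lambda+p)^{-1}-1|$ almost surely as $N\to\infty$. Under $H_0$ the same holds with $p=0$. For all parameters $\C_{\rm AMD}\le\ln(1+\beta^2)$. In the regime~(\ref{eq:regime}), $\C_{\rm AMD}\le(1+o(1))\beta^2/8$, so that
\[
\frac{\C}{\C_{\rm AMD}}\ge(1-o(1))\,\frac{2}{9\sqrt3}\,\frac{\beta^2}{\sigma^2}\to\infty .
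\]
\end{proposition}

The AMD therefore vanishes whenever $\lambda+p=1$. This includes true one-to-one locking, $p\approx1$ and $\lambda\approx0$, which is consistent with the regular spiking seen in~\cite{source}. It also includes $\lambda=1$ with no signal at all. In the setting of Theorem~\ref{th:opt}, with $A>1$, the zero of the AMD tends to $D=U/\ln A$ whatever the pulse height, and so does not in general mark the best detection. The ratio in Proposition~\ref{pr:amd} is the factor by which $Z_N$ shortens the record needed to reach a very small prescribed error.

The proofs draw on the theory of directed polymers. A fourth-power law for the free energy of lattice polymers is due to Lacoin~\cite{lacoin}, with a logarithm in one of the bounds, and its exact constant to Nakashima~\cite{nakashima}. The use of fractional moments on blocks follows these works and~\cite{vargas}. Convergence to the stochastic heat equation over a fixed scaled time follows the method of~\cite{akq1}; a Poisson version is given in~\cite{cosco}. The function $(s^3-s)/24$ for that equation was established in~\cite{das,ghosal}, and is quoted here. Counting in strips to detect a path appears in~\cite{maze}. What is added is a law that is uniform in all four parameters, the exact exponent of the spike train with $N\to\infty$ taken first, its attainment without knowledge of the rate under $H_0$, and the optimum noise.

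The results are theorems about the model of Section~\ref{sec:model}, which has not been derived from the plasma equations or fitted to data. The model neglects the refractory time, and it excludes a self-oscillating background. The optimal tests use the parameters of $H_1$. If $p$, $w$ or $\sigma$ is misspecified, one still has $\E Z_N=1$, so that the threshold $1/\alpha$ keeps the false alarm probability at most $\alpha$.

\appendix

\section{Existence of the exponent and basic bounds}
\label{app:exist}
\emph{Proof of~(\ref{eq:C}).} Choose $\gamma$ with $e^{-\gamma}\le g_{\sigma^2}\le e^\gamma$. Applying this to the step from $\theta_N$ to $\theta_{N+1}$ gives
\[
e^{-\gamma}Z_NZ'_M\le Z_{N+M}\le e^{\gamma}Z_NZ'_M ,
\]
where $Z'_M$ is built from the next $M$ periods and is an independent copy of $Z_M$. By sub- and superadditivity, $\psi$ exists and $|M^{-1}\ln\E Z_M^s-\psi(s)|\le\gamma/M$ for $0\le s\le1$. Also, $e_{kM}$ is within a factor $e^{k\gamma}$ of the minimum error for $k$ independent blocks, each with likelihood ratio $Z_M$. By Chernoff's theorem~\cite{chernoff}, the latter error is $(\min_s\E Z_M^s)^{k+o(k)}$. Since $e_N$ is nonincreasing, letting $k\to\infty$ and then $M\to\infty$ proves~(\ref{eq:C}).

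\medskip\noindent
\emph{A lower bound on $\psi$.} Let $Z_T(\mu)$ denote~(\ref{eq:Z}) with $\theta_0$ drawn from $\mu$, and $Z_T(y)$ the case $\theta_0=y$. By the Markov property, $Z_{kT}=Z_{(k-1)T}\int\rho(dy)Z'_T(y)$. Here $\rho$ is a probability measure determined by the first $(k-1)T$ periods, and $Z'_T$ is built from the last $T$. Concavity of $z^s$ and rotation invariance give $\E Z_{kT}^s\ge\E Z_{(k-1)T}^s\,\E Z_T(0)^s$. Hence, for every $T\ge1$,
\begin{equation}
\psi(s)\ge\frac1T\ln\E Z_T(0)^s\ge-\frac1T\ln\E Z_T(0)^2 .
\label{eq:lower}
\end{equation}
The second step is H\"older's inequality, $1=(\E Z)^{2-s}\le\E Z^s\,(\E Z^2)^{1-s}$.

\medskip\noindent
\emph{The second moment.} The Poisson covariance formula gives $\E a_n(\theta)a_n(\theta')=1+\beta^2g_{2w^2}(\theta-\theta')$. For two independent lag paths, therefore,
\begin{equation}
\E Z_T(0)^2=1+\sum_{k\ge1}V_k,\qquad
V_k=\beta^{2k}\sum_{1\le n_1<\dots<n_k\le T}\Big\langle\prod_{i=1}^k g_{2w^2}(\theta_{n_i}-\theta'_{n_i})\Big\rangle .
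\label{eq:second}
\end{equation}
Average the factors one at a time, starting with the last, and use $g_v\le g_v(0)$. This gives
\begin{equation}
V_k\le\sum_{\substack{j_1,\dots,j_k\ge1\\ j_1+\dots+j_k\le T}}\ \prod_{i=1}^k\beta^2g_{2w^2+2\sigma^2j_i}(0).
\label{eq:Vk}
\end{equation}

\section{Proof of Theorem~\ref{th:all}}
\emph{Upper bound.} Since $Z_N\ge(1-p)^N$, we have $\C\le-\ln(1-p)$. Next, (\ref{eq:Vk}) gives $V_k\le S^k$, where by~(\ref{eq:g})
\[
S=\beta^2\sum_{j=1}^Tg_{2w^2+2\sigma^2j}(0)
\le\beta^2T+\min\Big\{\frac{\beta^2T}{w},\frac{\beta^2\sqrt T}{\sigma}\Big\}
\le2QT+\sqrt{QT}.
\]
The last step uses $\beta^2\le Q$ and the fact that either $Q=\beta^2/w$ or $Q\ge\beta^4/\sigma^2$.

If $Q\le1/16$, take $T=\lfloor1/(16Q)\rfloor\ge1/(32Q)$. Then $S<1/2$ and $\E Z_T(0)^2\le2$, so~(\ref{eq:lower}) gives $\C\le32Q\ln2\le24\ln(1+Q)$. If $Q>1/16$, take $T=1$. Then $\E Z_1(0)^2=1+S\le1+6Q$, so $\C\le6\ln(1+Q)$. Thus $\C\le24J$.

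\medskip\noindent
\emph{Lower bound.} We construct a test, depending on an integer $T\ge1$ and a number $R\ge1$. Put
\[
u=R(\sigma\sqrt T+w),\qquad m=\max(1,\lfloor1/u\rfloor),
\]
so that $1/m\le2u$. For $i\in\mathbb Z/m\mathbb Z$, let $W_i$ be the set of phases within distance $3u$ of $i/m$. Its length is $|W|=\min(1,6u)$.
\begin{enumerate}
\item Divide the record into $k$ blocks of $T$ periods.
\item Call $W_i$ \emph{lit} in a block if it receives at least $\lambda T|W|+pT/4$ spikes in that block.
\item Call $(i_1,\dots,i_k)$ a \emph{track} if the circular distances between successive indices sum to at most $2k$.
\item Declare the signal present if, along some track, $W_{i_j}$ is lit in block $j$ for at least $k/2$ values of $j$.
\end{enumerate}

Under $H_0$, Chebyshev's inequality shows that a window is lit with probability at most $q_0=16|W|/(\beta^2T)$, and different blocks are independent. The number of tracks is at most $me^{2k}(\sum_{j\in\mathbb Z}e^{-|j|})^k\le me^{3k}$. The false alarm probability is thus at most $m(2e^3\sqrt{q_0})^k$.

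Under $H_1$, choose $i_j$ so that the lag at the start of block $j$ lies in $[i_j/m,(i_j+1)/m)$. Successive indices are at distance at most $1+|G_j|/R$, where the $G_j$ are the independent standard Gaussians describing the drift over the blocks. Since $e^{R|G_j|}$ has mean at most $2e^{R^2/2}$, this sequence fails to be a track with probability at most $(2e^{-R^2/2})^k$.

The window $W_{i_j}$ is lit unless one of three events occurs in block $j$:
\begin{itemize}
\item fewer than $3pT/4$ spikes are evoked;
\item more than $pT/4$ evoked spikes are displaced by more than $u$ from the initial lag;
\item the spontaneous count in $W_{i_j}$ is more than $pT/4$ below its mean.
\end{itemize}
Each displacement is Gaussian with standard deviation at most $u/R$. Apply Chebyshev's inequality to the first and third events and Markov's to the second. Conditionally on the past, their total probability is at most
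\[
q_1=\frac{16(1-p)}{pT}+8e^{-R^2/2}+q_0 .
\]
So at least half of these windows are unlit with probability at most $(2\sqrt{q_1})^k$. Altogether,
\begin{equation}
e_{kT}\le m(2e^3\sqrt{q_0})^k+(2\sqrt{q_1})^k+(2e^{-R^2/2})^k .
\label{eq:test}
\end{equation}

We have $w/\beta^2\le1/Q$, and either $Q\le2\beta^2$ or $Q\le2\beta^4/\sigma^2$. Hence, when $QT\ge1$,
\[
q_0\le96R\,\frac{\min(1,\sigma\sqrt T)+w}{\beta^2T}\le\frac{288R}{\sqrt{QT}} .
\]
Let $J_0$ be a large absolute constant. If $J\ge J_0$, take $T=1$ and $R=e^{J/4}$. Since $1-p\le e^{-J}$ and $Q\ge e^J-1$, both $q_0$ and $q_1$ are $O(e^{-J/4})$. All three bases in~(\ref{eq:test}) are then at most $e^{-J/10}$, and $\C\ge J/10$.

If $J<J_0$, then $Q\ge J$ and $p\ge J/(1+J_0)$. Take $R=4$ and $T=\lceil K/J\rceil$. For a sufficiently large absolute constant $K$, all three bases are at most $1/e$. Hence $\C\ge1/T\ge J/(K+J_0)$. \hfill$\square$

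\section{Proof of Theorem~\ref{th:exact}}
\emph{Quoted results.} Let $\mathcal W$ be space-time white noise and $k_t$ the Gaussian density of variance $t$ on the line. For a probability measure $\mu$, define
\[
\Z_t(\mu)=1+\sum_{k\ge1}\int F_k^\infty\,d\mathcal W^{\otimes k},\qquad
F_k^\infty=\int\mu(dy_0)\prod_{i=1}^kk_{t_i-t_{i-1}}(y_i-y_{i-1}),
\]
where $0=t_0<t_1<\dots<t_k<t$. We use two facts.

First, $\Z_t(\mu)=\iint\mu(dy)\,\Z(0,y;t,x)\,dx$, where $\Z(\cdot)$ is the fundamental solution of the stochastic heat equation $\partial_t\Z=\frac12\partial_x^2\Z+\Z\mathcal W$. This kernel is continuous, strictly positive, stationary in law and independent over disjoint time intervals, and it obeys the Chapman--Kolmogorov equation~\cite{akq2}.

Second, $\Z_t(0)$ has the law of the solution at $(t,0)$ with initial data 1. By Ghosal and Lin~\cite[Theorem 1.1]{ghosal}, building on Das and Tsai~\cite{das}, for every $s>0$,
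\begin{equation}
\lim_{t\to\infty}\frac1t\ln\E\Z_t(0)^s=\frac{s^3-s}{24}.
\label{eq:she}
\end{equation}

Let $\nu$ be uniform on $[0,1]$. By the first fact, $\Z_{t+1}(0)$ is at least $\min_{x\in[0,1]}\Z(0,0;1,x)$ times an independent copy of $\Z_t(\nu)$. This minimum is positive, so
\begin{equation}
\E\Z_t(\nu)^s\le K_s\,\E\Z_{t+1}(0)^s .
\label{eq:box}
\end{equation}
Here and below $K_s$ denotes a finite constant depending only on $s$.

\medskip\noindent
\emph{Step 1: a single block.} Fix $t\ge1$ and $s\in(0,1)$. Put
\[
T=\lceil tn_*\rceil,\qquad \tau=\lceil n_*\rceil,\qquad b=\sigma\sqrt\tau,\qquad m=\lceil1/b\rceil .
\]
By~(\ref{eq:regime}), $n_*\to\infty$, $b\sim\ell\to0$ and $m\ell\to1$. Let $\nu_m$ be uniform on $[0,1/m)$. We claim that
\begin{equation}
\E Z_T(0)^s\to\E\Z_t(0)^s,\qquad \E Z_T(\nu_m)^s\to\E\Z_t(\nu)^s .
\label{eq:conv}
\end{equation}

Write $a_n(\theta)=1+(p/\lambda)\int g_{w^2}(x-\theta)\,(X_n(dx)-\lambda\,dx)$ and expand the product in~(\ref{eq:Z}). Rescale time by $n_*$ and the phase $x\in[-\frac12,\frac12)$ by $\ell$. A unit area then contains on average $\lambda n_*\ell=(pn_*)^2$ spikes. Let $\xi$ be the centred counting measure divided by $pn_*$. Because $(p/\lambda)(pn_*)/\ell=1$, the expansion reads
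\[
Z_T(0)=1+\sum_{k\ge1}\int F_k\,d\xi^{\otimes k}.
\]
Here $F_k$ is the joint density of the rescaled phases $(\theta_{n_i}+w\zeta_{n_i})/\ell$ at the periods $n_i=\lceil n_*t_i\rceil$, and it is zero unless $1\le n_1<\dots<n_k\le T$. The terms are orthogonal. For any kernel $F$ that is constant in time on each period and supported on increasing periods, $\E(\int Fd\xi^{\otimes k})^2=\|F\|_2^2$. In particular $\|F_k\|_2^2=V_k$.

The rescaled circle has length $1/\ell\to\infty$, and the rescaled jitter $w/\ell$ tends to zero. Hence $F_k\to F_k^\infty$ almost everywhere. By~(\ref{eq:g}),
\[
\beta^2g_{2w^2+2\sigma^2j}(0)\le n_*^{-1}\big[\ell+(4\pi j/n_*)^{-1/2}\big].
\]
The bracket decreases with $j$, so~(\ref{eq:Vk}) gives
\[
\|F_k\|_2^2\le\int_{u_i>0,\ \sum u_i\le T/n_*}\ \prod_{i=1}^k\big[\ell+(4\pi u_i)^{-1/2}\big]\,du_i .
\]
The right side tends to $\|F_k^\infty\|_2^2$. For $\ell\le1$ it is also at most $K(t)^k/\Gamma(1+k/2)$, for some finite $K(t)$. Almost everywhere convergence and this bound on the norms imply $F_k\to F_k^\infty$ in $L^2$. They also show that the tail of the series in $k$ is uniformly small in mean square.

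Now approximate $F_k^\infty$ in $L^2$ by a finite combination of indicators of sets $A_1\times\dots\times A_k$, where the $A_i$ are bounded rectangles whose time intervals are increasing and separated by gaps. Rounding these intervals to whole periods changes the kernel by $o(1)$ in $L^2$. The integral of the rounded kernel is a fixed polynomial in the variables $\xi(A_i)$. These converge jointly in law to the $\mathcal W(A_i)$, by the central limit theorem for Poisson counts, since $pn_*\to\infty$. The isometry controls the approximation error, so $Z_T(0)\to\Z_t(0)$ in law.

For $\theta_0=y_0/m$ with $y_0\in[0,1]$, the kernels converge in $L^2$ in the same way, with the same bound on their norms. Averaging over $y_0$ gives convergence of the kernels of $Z_T(\nu_m)$, and hence $Z_T(\nu_m)\to\Z_t(\nu)$ in law. All these variables have mean 1 and $s<1$, so their $s$th powers are uniformly integrable. This proves~(\ref{eq:conv}).

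Combining (\ref{eq:lower}), (\ref{eq:conv}) and (\ref{eq:she}), and letting $t\to\infty$, we obtain $\liminf n_*\psi(s)\ge(s^3-s)/24$.

\medskip\noindent
\emph{Step 2: the matching bound.} Divide the record into $k$ stretches, each consisting of a gap of $\tau$ periods followed by a block of $T$ periods. Let $\bar Z$ be obtained from $Z_{k(\tau+T)}$ by replacing $a_n$ by its mean 1 in the gaps. By Jensen's inequality, $\E Z_{k(\tau+T)}^s\le\E\bar Z^s$.

Lift the lag to the real line and let $B_i=[i/m,(i+1)/m)$. Since $1\le mb\le2$, the transition density across a gap from a point of $B_i$ to a point of $B_{i+j}$ is at most $mc_j$, where $c_j=\exp[-(|j|-1)_+^2/8]$. Let $Y_r(i,i')$ be the contribution to the partition function~(\ref{eq:Z}) of block $r$ from paths that start uniformly in $B_i$ and end in $B_{i'}$. Then
\[
\bar Z\le\frac1m\sum_{i'_0=0}^{m-1}\ \sum_{i_1,i'_1,\dots,i_k,i'_k}\ \prod_{r=1}^kc_{i_r-i'_{r-1}}Y_r(i_r,i'_r).
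\]
Use $(\sum z_i)^s\le\sum z_i^s$, the independence of the blocks and rotation invariance. This gives $\E\bar Z^s\le m\big(\sum_jc_j^s\sum_j\E Y(0,j)^s\big)^k$, and therefore
\[
\psi(s)\le\frac1{T+\tau}\ln\Big(K_s\sum_{j\in\mathbb Z}\E Y(0,j)^s\Big).
\]

For $|j|\le t^2+1$, use $Y(0,j)\le Z_T(\nu_m)$. For larger $|j|$, note that $\E Y(0,j)$ is the probability that the lag moves from $B_0$ to $B_j$ in $T$ periods. As $m^2\sigma^2T\to t$, this is eventually at most $2\exp[-(|j|-1)^2/(4t)]$ for all such $j$. Since $\E Y^s\le(\E Y)^s$, these terms sum to at most $K_se^{-st^3/4}$. With (\ref{eq:conv}) and (\ref{eq:box}),
\[
\limsup n_*\psi(s)\le\frac1{t+1}\ln\Big(K_s\big[(2t^2+3)\,\E\Z_{t+1}(0)^s+e^{-st^3/4}\big]\Big).
\]
By~(\ref{eq:she}), the right side tends to $(s^3-s)/24$ as $t\to\infty$.

The functions $n_*\psi$ are convex, and their limit has a strict interior minimum, equal to $-1/(36\sqrt3)$, at $s=1/\sqrt3$. Their minima therefore converge to this value. This proves (a).

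\medskip\noindent
\emph{Step 3: unknown rate.} We now display the dependence on $(\lambda,p)$. Put
\[
\eta=\frac{\ell^{1/4}}{pn_*},\qquad r=1-\eta,\qquad p'=\frac p{1+\eta p}.
\]
By~(\ref{eq:regime}), $\eta\to0$, and
\begin{equation}
\eta p=\frac{\ell^{1/4}}{n_*}\ll\frac1{n_*},\qquad
\lambda\eta^2=\frac{\ell^{-1/2}}{n_*}\gg\frac1{n_*},\qquad
\frac p\lambda=\ell^{3/4}\eta\ll\eta .
\label{eq:eta}
\end{equation}
Direct substitution in~(\ref{eq:Z}) shows that, for every record,
\begin{equation}
Z_N^{\lambda,p'}=(1+\eta p)^{-N}Z_N^{r\lambda,rp}.
\label{eq:scale}
\end{equation}
The test is as follows. Give each spike an independent mark, uniform on $[0,1]$. Keep the $M=\lfloor\lambda N\rfloor$ spikes with the smallest marks, or all spikes if there are fewer. Declare the signal present if $Z_N^{\lambda,p'}>1$ for the spikes kept. Note that $Z_N$ increases when spikes are added.

For a Poisson train of any rate, the spikes kept can be completed to $M$ independent uniform points. The false alarm probability is thus at most the probability $P_M$ that $Z_N^{\lambda,p'}>1$ for $M$ such points. A Poisson train of rate $\lambda$ has at least $M$ points with probability tending to $1/2$. By monotonicity, $P_M\le3e_N(\lambda,p')$ for large $N$.

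Under $H_1$, the spikes with marks below $r$ form a record $X'$ of type $H_1$ with parameters $(r\lambda,rp)$. By~(\ref{eq:eta}) its mean size is eventually at most $(1-\eta/2)\lambda N$. The size is a sum of independent Poisson and Bernoulli variables, so it exceeds $M$ with probability at most $e^{-\lambda\eta^2N/10}$, by the exponential Markov inequality with parameter $\eta/2$. Otherwise all of $X'$ is kept. By monotonicity and~(\ref{eq:scale}), a miss then implies $Z_N^{r\lambda,rp}(X')\le e^{\eta pN}$.

For a likelihood ratio $Z$ and $z\ge1$, the probability under $H_1$ that $Z\le z$ is $\E[Z;Z\le z]\le z\,\E\min(1,Z)$. The total error is therefore at most
\[
3e_N(\lambda,p')+e^{\eta pN}e_N(r\lambda,rp)+e^{-\lambda\eta^2N/10}.
\]
Both parameter pairs satisfy~(\ref{eq:regime}), with $n_*$ changed by a factor $1+o(1)$. By (a) and~(\ref{eq:eta}), the exponent of this bound is at least $(1-o(1))/(36\sqrt3\,n_*)$. No test can exceed $\C$, since $\lambda'=\lambda$ is among the rates allowed. This proves (b). \hfill$\square$

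\section{Proof of Theorem~\ref{th:opt}}
Put $y=1/D$ and $B(y)=Ae^{-Uy}(e^{\Delta y}-1)^2$. Since $\lambda(e^{\Delta y}-1)\le A$, equation~(\ref{eq:kramers}) gives, uniformly in $y>0$,
\[
p\sim dAe^{-Uy}(e^{\Delta y}-1),\qquad \beta^2\sim d^2B(y).
\]
In particular $p\to0$ uniformly, and Theorem~\ref{th:all} becomes $\C\asymp\min(p,Q)$. In this appendix, constants may depend on $A,U,\Delta$.

(a) For $y$ in a compact subset of $(0,\infty)$ we have $\ell\asymp\sigma^2/d^2$, $pn_*\asymp\sigma^2/d^3$ and $w/\ell=O(d^3/\sigma^2)$. So~(\ref{eq:regime}) holds. Theorem~\ref{th:exact} applies along every sequence, and hence $\sigma^2d^{-4}\C\to B^2/(36\sqrt3)$ uniformly on such sets. For all $y$, Theorem~\ref{th:all} gives $\sigma^2d^{-4}\C=O(B+B^2)$. Since $\Delta<U/2$, $B$ vanishes as $y\to0$ and as $y\to\infty$. Therefore $1/D_{\rm opt}$ tends to the maximizer of $B$, provided that this is unique. The derivative
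\[
(\ln B)'=-U+\frac{2\Delta}{1-e^{-\Delta y}}
\]
is strictly decreasing and vanishes at $e^{\Delta y}=U/(U-2\Delta)$, which proves (a).

(b) For $y\le1$, $\C=O(d^4/\sigma^2)$. For $y\ge1$, we have $p\asymp de^{-(U-\Delta)y}$ and $\beta^2\asymp d^2e^{(2\Delta-U)y}\gg\sigma^2$. Also $\beta^2/w\ge\beta^2/d$, which is at least a constant times $p$. Hence
\[
\C\asymp\min\big\{de^{-(U-\Delta)y},\ d^4\sigma^{-2}e^{(4\Delta-2U)y}\big\}.
\]
The first term decreases and the second increases exponentially in $y$. They are equal at $y_*=\ln(\sigma^2/d^3)/(3\Delta-U)\to\infty$, where their value is much larger than $d^4/\sigma^2$. Any $y$ at which $\C$ is comparable to its supremum is thus within $O(1)$ of $y_*$. \hfill$\square$

\section{Absolute mean difference: proof of Proposition~\ref{pr:amd}}
For $M\ge2$ spikes at times $t_1<\dots<t_M$, the definition~(\ref{eq:amd}) reduces to
\[
\mathrm{AMD}=\Big|\frac{t_M-t_1}{M-1}-1\Big| .
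\]
The counts $|X_n|$ are independent and identically distributed. So $M/N\to\lambda+p$ and $(t_M-t_1)/N\to1$ almost surely, which gives the stated limits.

The AMD is determined by the counts together with the phases in the first and last nonempty periods. Given the counts, these phases are independent and uniform under $H_0$. Under $H_1$ their density is a mixture of the constant 1 and of terms $g_v(x'-x)$ with $v\ge\sigma^2$, the latter arising when both periods contain an evoked spike. This density is at least $\min g_{\sigma^2}>0$, whatever $N$ is. The additional phases therefore reduce the minimum error by at most a constant factor, and $\C_{\rm AMD}$ is at most the exponent of the counts alone.

The likelihood ratio of one count is $1+Y$, with $Y=(p/\lambda)(|X_n|-\lambda)$. By Chernoff's theorem,
\[
\C_{\rm AMD}\le-\min_{0\le s\le1}\ln\E(1+Y)^s .
\]
Here $\E Y=0$ and $\E Y^2=\beta^2$, so H\"older's inequality as in~(\ref{eq:lower}) gives $\C_{\rm AMD}\le\ln(1+\beta^2)$.

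The second and fourth Poisson moments and the Cauchy--Schwarz inequality give $\E|Y|^3\le\beta^2(p/\lambda+2\beta)$. In the regime~(\ref{eq:regime}), $p/\lambda=\ell/(pn_*)\to0$ and $\beta^2=\ell/n_*\to0$, so $\E|Y|^3=o(\beta^2)$. Uniformly in $s\in[0,1]$ and $Y\ge-1$,
\[
(1+Y)^s=1+sY-\tfrac12s(1-s)Y^2+O(|Y|^3).
\]
Hence $\ln\E(1+Y)^s=-\frac12s(1-s)\beta^2+o(\beta^2)$, and $\C_{\rm AMD}\le(1+o(1))\beta^2/8$. Division into~(\ref{eq:exact}) completes the proof. \hfill$\square$

\end{document}
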